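\documentclass{amsart}

\title[Irreducible Hopf algebras and Jordan decomposition]
      {Semisimplicity of irreducible Hopf algebras via the Jordan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05, 17B50}
\keywords{Irreducible Hopf algebra, restricted Lie algebra, Jordan decomposition}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{abstract}
  By a theorem of Masuoka, a finite-dimensional irreducible Hopf algebra in positive characteristic
  is semisimple exactly when its primitives form a torus, and it is then commutative.
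  We give a short proof which needs only the coradical filtration and linear algebra.
  The main step is an induction on the filtration, driven by the uniqueness of the Jordan decomposition.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a field of characteristic $p > 0$, with algebraic closure $\bar{k}$.
A Hopf algebra over $k$ is called {\em irreducible}, or connected, if $k1$ is its only simple subcoalgebra.
Such a Hopf algebra can still be semisimple as an algebra:
an example is the dual $k^G$ of the group algebra of a finite $p$-group $G$.
Masuoka showed that over $\bar{k}$ there are no other examples,
and that semisimplicity can be read off from the primitives.
The purpose of this note is to give a simpler proof of his result.
We write $\bar{H}$ for $H \otimes \bar{k}$.

\begin{theorem}[{Masuoka \cite[Theorem 0.1]{bib:Ma}}] \label{thm:main}
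  For a finite-dimensional irreducible Hopf algebra $H$ over $k$, the five conditions below are equivalent.
  \begin{itemize}
  \item[(i)]   The algebra $H$ is semisimple.
  \item[(ii)]  The algebra $H$ is semisimple and commutative.
  \item[(iii)] There is a finite $p$-group $G$ such that $\bar{H} \cong \bar{k}^G$ as Hopf algebras.
  \item[(iv)]  The primitives of $H$ form a torus, in the sense of Definition \ref{def:torus}.
  \item[(v)]   The only nilpotent primitive in $\bar{H}$ is $0$.
  \end{itemize}
\end{theorem}

Condition (v) is not listed in Masuoka's statement, but his proof passes through it.
The case of restricted enveloping algebras is due to Hochschild \cite{bib:H},
and the cocommutative case to Demazure and Gabriel \cite[IV, \S 3, 3.6--3.7]{bib:DG}
and Sweedler \cite{bib:Sw}.

We know of two earlier proofs of the full theorem.
Both enlarge a Hopf subalgebra $K \cong k^G$ by one generator at a time.
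Masuoka \cite{bib:Ma} shows that the new generator commutes with $K$ by an induction along a central series of $G$,
and then splits the enlarged algebra as the tensor product of $K$ and a quotient Hopf algebra.
Wang \cite{bib:W} starts from Hochschild's theorem.
He controls each enlargement by means of the Hochschild cohomology of coalgebras,
a structure theorem which supplies a relation for the generator,
and a semisimplicity theorem for crossed products.
Both authors also use the fact that Hopf subalgebras of a semisimple Hopf algebra are semisimple,
a consequence of the Nichols--Zoeller freeness theorem.

None of these tools is needed here, because we argue with elements rather than with extensions of Hopf algebras.
Assume (v), and suppose that one term of the coradical filtration of $\bar{H}$
consists of central diagonalizable elements.
Our main observation is that for any element of the next term,
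{\em the nilpotent part in its Jordan decomposition is primitive}, and hence zero.
A commutator argument then shows that the element is central, and the induction continues;
see Lemma \ref{lem:key}.

The commutator argument is assembled from known ideas.
That the first non-vanishing commutators are primitive is used by Wang \cite[proof of Theorem 4.1]{bib:W}
and, in characteristic zero and with the same induction on the coradical filtration as ours,
by Brown, Gilmartin and Zhang \cite[Sect.~4]{bib:BGZ}.
The final contradiction is the one in the textbook proof that toral Lie algebras are abelian
\cite[Sect.~8.1]{bib:Hu}.
The observation on nilpotent parts extends the classical fact
that the Jordan components of a primitive are primitive.

\section{Preliminaries}

All algebras below are finite-dimensional.
Let $H$ be a Hopf algebra with coproduct $\Delta$ and counit $\varepsilon$, and put
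\[ \gamma_h = \Delta(h) - h \otimes 1 - 1 \otimes h \quad (h \in H). \]
The kernel of $h \mapsto \gamma_h$ is the space $P(H)$ of primitives, so $P(\bar{H}) = P(H) \otimes \bar{k}$.
The commutator and the $p$th power make $P(H)$ a restricted Lie algebra.

\begin{definition}[as in {\cite[Definition 1.2]{bib:Ma}}] \label{def:torus}
  A {\em torus} is an abelian restricted Lie algebra $L$ each of whose elements
  generates a semisimple subalgebra of the restricted enveloping algebra $u(L)$.
\end{definition}

We use two basic facts on irreducibility; see \cite[Sects.~5.2 and 5.3]{bib:Mo}.
First, the annihilator of the coradical is the Jacobson radical of the dual algebra $H^*$.
So $H$ is irreducible if and only if
\begin{equation} \label{eq:local}
  \text{the ideal } \{ f \in H^* \mid f(1) = 0 \} \text{ of } H^* \text{ is nilpotent.}
\end{equation}
In particular, irreducibility passes to $\bar{H}$ and to Hopf subalgebras.
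Second, if $H$ is irreducible, then its coradical filtration $k = H_0 \subset H_1 \subset \cdots$
exhausts $H$ and satisfies
\begin{equation} \label{eq:filt}
  P(H) \subset H_1, \qquad \gamma_h \in H_{n-1} \otimes H_{n-1} \quad (h \in H_n,\ n \ge 1).
\end{equation}

The rest is linear algebra.
Call an element of a $\bar{k}$-algebra {\em diagonalizable} if its minimal polynomial has no repeated root.
Products and linear combinations of commuting diagonalizable elements are diagonalizable.
Every element has a unique {\em Jordan decomposition} $s + \nu$,
with $s$ diagonalizable, $\nu$ nilpotent and $s\nu = \nu s$,
and algebra maps preserve this decomposition.
If $b$ is diagonalizable, then so is the operator $\ad b = [b, -]$,
being the difference of the commuting operators of left and right multiplication by $b$.
Consequently,
\begin{equation} \label{eq:ad}
  \text{if $b$ is diagonalizable and $[b, [b, a]] = 0$, then $[b, a] = 0$.}
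\end{equation}

\section{Hopf algebras without nilpotent primitives}

In this section $H$ is an irreducible Hopf algebra.
The first lemma is the heart of the proof.

\begin{lemma} \label{lem:key}
  Assume that $k = \bar{k}$ and that $H$ has no non-zero nilpotent primitive.
  Then every element of $H$ is diagonalizable and central.
\end{lemma}

\begin{proof}
  We prove this for the elements of $H_m$ by induction on $m$, the case $H_0 = k$ being clear.
  Let $m \ge 1$ and $a \in H_m$.
  By \eqref{eq:filt} and the induction hypothesis, $\gamma_a$ is central and diagonalizable in $H \otimes H$.

  {\em Step 1: $a$ is diagonalizable.}
  Let $a = s + \nu$ be the Jordan decomposition. The two sides of
  \[
    \Delta(s) + \Delta(\nu)
    = (s \otimes 1 + 1 \otimes s + \gamma_a) + (\nu \otimes 1 + 1 \otimes \nu)
  \]
  are both Jordan decompositions of $\Delta(a)$.
  By uniqueness $\nu$ is primitive, so $\nu = 0$.
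  Thus all elements of $H_m$, and in particular all primitives, are diagonalizable.

  {\em Step 2: $a$ is central.}
  If not, take the least $n$ with $[a, H_n] \ne 0$; then $n \ge 1$.
  For $h \in H_n$, the element $\gamma_h \in H_{n-1} \otimes H_{n-1}$ commutes with $a \otimes 1 + 1 \otimes a$.
  As $\gamma_a$ is central, we get
  \begin{align*}
    \Delta([a, h])
    &= [a \otimes 1 + 1 \otimes a + \gamma_a, \ h \otimes 1 + 1 \otimes h + \gamma_h] \\
    &= [a, h] \otimes 1 + 1 \otimes [a, h].
  \end{align*}
  Hence $[a, H_n] \subset P(H) \subset H_n$.
  So $\ad a$ restricts to a non-zero operator on $H_n$, which is diagonalizable by Step 1.
  It therefore has an eigenvector $b$ with eigenvalue $\lambda \ne 0$.
  Now $b = \lambda^{-1} [a, b]$ is primitive, hence diagonalizable, and $[b, [b, a]] = -\lambda [b, b] = 0$.
  By \eqref{eq:ad} we have $[b, a] = 0$, which contradicts $\lambda b \ne 0$.
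\end{proof}

The second lemma takes the place of the freeness theorem.
Its proof is the familiar construction of a slice for a nilpotent derivation.

\begin{lemma} \label{lem:ss}
  If $H$ is semisimple, then $\bar{H}$ has no non-zero nilpotent primitive.
\end{lemma}

\begin{proof}
  Since $\varepsilon : H \to k$ splits as a map of left $H$-modules,
  there is $\Lambda \in H$ with $\varepsilon(\Lambda) = 1$ and $h \Lambda = \varepsilon(h) \Lambda$
  for all $h \in H$, and hence for all $h \in \bar{H}$.

  Suppose that $z \in P(\bar{H})$ satisfies $z^n \ne 0 = z^{n+1}$ for some $n \ge 1$.
  Then $\varepsilon(z) = 0$, so $z \Lambda = 0$.
  Because $z$ is primitive, the formula $(Df)(h) = f(zh)$ defines a derivation $D$ of the algebra $\bar{H}^*$,
  whose identity element is $\varepsilon$.
  Choose $f \in \bar{H}^*$ with $f(z^n) = 1$, and put $w = D^n f$.
  Then $w(1) = 1$, so $w$ is invertible by \eqref{eq:local}.
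  Also $Dw = 0$, so $D(w^{-1}) = 0$.
  Thus $g = w^{-1} D^{n-1} f$ satisfies $Dg = w^{-1} w = \varepsilon$, and we reach the contradiction
  \[ 1 = \varepsilon(\Lambda) = (Dg)(\Lambda) = g(z \Lambda) = 0. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Under (iii), the algebra $H \subset \bar{H}$ is commutative and has no non-zero nilpotent element, so (ii) holds.
The implication (ii) $\Rightarrow$ (i) is trivial, and (i) $\Rightarrow$ (v) is Lemma \ref{lem:ss}.

(v) $\Rightarrow$ (iii).
By Lemma \ref{lem:key}, $\bar{H}$ is commutative and has no non-zero nilpotent element,
so it is a product of copies of $\bar{k}$.
The algebra maps $\bar{H} \to \bar{k}$, which form the group $G$ of grouplikes in $\bar{H}^*$,
are therefore a basis of $\bar{H}^*$.
Thus $\bar{H}^* = \bar{k}G$ and $\bar{H} \cong \bar{k}^G$.
For $g \in G$, the element $g - \varepsilon$ is nilpotent by \eqref{eq:local},
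so $g^{p^r} - \varepsilon = (g - \varepsilon)^{p^r} = 0$ for large $r$.
Hence $G$ is a $p$-group.

This proves the equivalence of (i), (ii), (iii) and (v). It remains to include (iv).

(iv) $\Rightarrow$ (v).
For $x \in P(H)$, the subalgebra $k[x]$ of $H$ is an irreducible Hopf subalgebra.
It is semisimple, being a quotient of the subalgebra which $x$ generates in $u(P(H))$.
Applying (i) $\Rightarrow$ (iii) to $k[x]$, we find that $x$ is diagonalizable in $\bar{H}$.
Since $P(H)$ is abelian, every element of $P(\bar{H}) = P(H) \otimes \bar{k}$ is diagonalizable, and (v) follows.

(iii) $\Rightarrow$ (iv).
Clearly $P(H)$ is abelian.
For the other requirement we use a standard argument, which also appears in \cite{bib:Ma}.
Given $0 \ne x \in P(H)$, take a relation
\[ c_0 x + c_1 x^p + \cdots + c_r x^{p^r} = 0 \quad (c_i \in k,\ c_r = 1) \]
with $r$ minimal.
If $c_0$ were zero, then $\sum_{i=1}^r c_i^{1/p} x^{p^{i-1}}$ would be a non-zero element of
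$\bar{H} \cong \bar{k}^G$ with vanishing $p$th power, which is impossible.
So the polynomial $\sum_i c_i T^{p^i}$ has derivative $c_0 \ne 0$, and is separable.
The relation holds in the restricted Lie algebra $P(H)$, and hence in $u(P(H))$.
Therefore $x$ generates a semisimple subalgebra of $u(P(H))$. \qed

\begin{remark}
  Hochschild's theorem \cite{bib:H} has not been used.
  For a restricted Lie algebra $L$, the Hopf algebra $u(L)$ is irreducible with $P(u(L)) = L$.
  So the proof above shows in particular that $u(L)$ is semisimple if and only if $L$ is a torus.
\end{remark}

\end{document}
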